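\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\bZ{{\mathbb Z}}
\def\bT{{\mathbb T}}
\def\cM{{\cal M}}
\def\reg{{\mathrm{reg}}}
\def\ri{{\mathrm{i}}}
\def\tr{\mathrm{tr}\,}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large \bf Integrable mechanical systems with non-trivial\\[4pt] Duistermaat-Chern class}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Classical mechanical systems whose Liouville tori form a bundle with non-zero
Duistermaat-Chern class are presented. This answers Problem 6.8 in the list of
Bolsinov, Matveev, Miranda and Tabachnikov. The class is shown to have infinite
order for the free rigid body carrying three rotors, and for every integrable
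case of Kirchhoff's equations regarded as a geodesic flow on $\bT^3\times SO(3)$.
It is computed completely for a particle in a constant $SU(r)$ gauge potential,
where the monodromy is trivial. For the body with rotors, the particle and
Kirchhoff's body of revolution, the obstruction to global action-angle variables
is proved to be independent of the choice of the commuting integrals.
\end{abstract}

\section{Introduction}

In 1980 Duistermaat \cite{Du} determined when the local action-angle variables of
a Liouville integrable system can be extended over all of its regular tori (see
also \cite{Nekh}). He found two topological obstructions. The \emph{monodromy}
prevents the existence of single-valued actions. The \emph{Chern class} prevents
a continuous choice of one point on every torus, and thus of an origin for the
angles. Monodromy was detected at once in the spherical pendulum, and it has
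since been observed in a great many models. See, e.g., the surveys \cite{MBE,ZungS}.

The second obstruction has had a different history. Its general theory was
developed by Dazord and Delzant \cite{DD} and by Zung \cite{Zung}, and Bates
\cite{Ba} constructed Lagrangian fibrations with non-zero Chern class by hand.
Twisted torus bundles are also known for superintegrable systems, notably for
the Euler top \cite{Fa}, but there the tori are isotropic and not Lagrangian.
For the Liouville tori themselves a mechanical example was lacking. Problem 6.8
of the collection \cite{BMMT} reads as follows.
\begin{quote}
Find natural examples of integrable systems in classical mechanics with
non-trivial Duistermaat-Chern classes.
\end{quote}
We are not aware of an earlier solution. The word `natural' has no formal
definition, and we take it to mean that both the system and its integrals come
from an established mechanical model.

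Our first example is the gyrostat of Zhukovsky and Volterra \cite{Vo,Kr}. This is
a free rigid body carrying three symmetric rotors, which spin freely about axes
fixed in the body. At a fixed non-zero total angular momentum of length $\ell$,
its reduced phase space is $T^*\bT^3\times S^2_\ell$ and its energy is
\be
H=\frac12 (M-Sp)\cdot A(M-Sp)+\sum_{a=1}^3\frac{p_a^2}{2j_a},
\qquad \vert M\vert=\ell .
\label{gyro}\ee
Here $M$ is the total angular momentum in the body frame, $p_a$ is conjugate to
the angle $x_a$ of the $a$-th rotor, and $j_a>0$ is the axial moment of that
rotor. The inverse inertia tensor $A$ is symmetric and positive definite. The
columns of the matrix $S$ are the unit vectors along the axes, which we assume to
be linearly independent.

The second example is Kirchhoff's rigid body in an ideal fluid \cite{Ki}, with
its position $x$ recorded modulo a lattice. Its motion is the geodesic flow on
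$\bT^3\times SO(3)$ defined by a positive definite quadratic form
\be
H=H(M,\gamma),\qquad \gamma:=R^{-1}p,
\label{kirch}\ee
where $R\in SO(3)$ is the attitude, $p$ is conjugate to $x$, and $M$ is the
angular momentum in the body frame. The classical integrable cases are those of
Kirchhoff, Clebsch, Steklov and Lyapunov. Kirchhoff's case contains the body of
revolution with
\be
H=\frac a2 (M_1^2+M_2^2)+\frac{a'}2M_3^2+\frac b2(\gamma_1^2+\gamma_2^2)
+\frac{b'}2\gamma_3^2,\qquad a,a',b,b'>0 .
\label{revol}\ee
The third example is Wong's particle \cite{Wo} in a constant $SU(r)$ gauge
potential.

Our main result is that \emph{the Duistermaat-Chern class has infinite order for
all these systems}. For Wong's particle, and for the gyrostat with scalar $A$,
there are global action variables, and the Chern class alone rules out global
angles. One could suspect that the twisting comes from an unfortunate choice of
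integrals, as may happen when Lagrangian tori are assembled from the smaller tori
of a superintegrable system. We exclude this for the gyrostat, the particle and
the generic body of revolution, by showing that the tori responsible for the
class are determined by the Hamiltonian alone.

The idea of the proofs is simple. Each system has at least three cyclic
coordinates, and reduction with respect to them gives a family of smaller systems
labelled by the momenta $p$. These systems have circles of motion that twist when
$p$ runs over a two-sphere. Such twisting over a space of \emph{external}
parameters is well known from the work of Berry \cite{Be}, Simon \cite{Si},
Hannay \cite{Ha} and Montgomery \cite{Mo}, and we claim no novelty for it.
The point here is that the $p_a$ are themselves action variables. The two-sphere
therefore lies in the base of the Liouville fibration of a single autonomous
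system, and the twisting becomes Duistermaat's class. It cannot be seen in the
customary analysis, where $p$ is fixed at the outset.

The paper is organized as follows. In Section 2 we recall the Chern class and
derive a formula for it in the presence of cyclic coordinates. The results are
stated in Section 3, and proved in Sections 4 and 5. Section 6 contains a
discussion of their scope. Appendix A gives two vanishing criteria, which help to
explain why the class is seldom encountered.

\section{Liouville fibrations and their Chern class}

Subsection 2.1 collects standard material. In subsection 2.2 we prove the formula
that will be applied to the examples.

\subsection{Recall of the Duistermaat-Chern class}

Let $(\cM,\omega)$ be a symplectic manifold of dimension $2n$, and let
$F:\cM\to\bR^n$ be a proper map whose components are in involution. We suppose
that the Hamiltonian $H$ is a function of these components. A \emph{Liouville
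torus} is a connected component of a level set of $F$ on which $dF$ has rank $n$
everywhere. Denote by $\cM^\reg$ the union of these tori and by $B$ the set of
them. By the Liouville-Arnold theorem \cite{Ar}, $B$ is a manifold on which $F$
gives local coordinates, and
\be
\pi:\cM^\reg\to B
\ee
is a locally trivial bundle with fibre $\bT^n=\bR^n/2\pi\bZ^n$.

A covector $df(b)\in T_b^*B$ acts on $\pi^{-1}(b)$ by the time $2\pi$ flow of
$f\circ\pi$. This action of $T_b^*B$ is transitive, and its isotropy groups form a
bundle of lattices $\Lambda\subset T^*B$. Thus $dJ$ is a section of $\Lambda$ if
and only if the flow of $J\circ\pi$ is $2\pi$-periodic. Functions
$I_1,\dots,I_n$ whose differentials form a basis of $\Lambda$ at every point are
called \emph{action variables}. The monodromy is the holonomy of $\Lambda$. We
shall not distinguish between functions on $B$ and their pull-backs.

Choose continuous sections $m_\alpha$ of $\pi$ over the members of a good cover
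of $B$. On the overlaps we can write $m_\beta=\tau_{\alpha\beta}\cdot m_\alpha$
with continuous one-forms $\tau_{\alpha\beta}$. Then
\be
\tau_{\beta\delta}-\tau_{\alpha\delta}+\tau_{\alpha\beta}
\label{cocycle}\ee
is a $\Lambda$-valued \v Cech cocycle. Its class $c\in H^2(B;\Lambda)$ is the
\emph{Duistermaat-Chern class}. It is independent of the choices, and it vanishes
if and only if $\pi$ has a global section \cite{Du}.

For a continuous map $\sigma:K\to B$ from a manifold, the class $\sigma^*c$ is
obtained in the same way from local lifts of $\sigma$ to $\cM^\reg$. We use the
same sign convention for the Euler classes $e_1,\dots,e_k$ of a principal
$\bT^k$-bundle. If $K$ is the oriented sphere $S^2$, then
$H^2(S^2;\sigma^*\Lambda)\simeq\bZ^n$ is the group of sections of $\sigma^*\Lambda$.

\medskip\noindent
{\bf Definition 2.1.} \emph{A continuous map $\sigma:S^2\to B$ is a `twisted
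sphere' if $\sigma^*c\neq0$. The Hamiltonian is `non-resonant' over an open set
$U\subset B$ if the tori that contain a dense orbit of $H$ form a dense subset
of $U$.}

\medskip
Since $\bZ^n$ has no torsion, the existence of a twisted sphere implies that $c$
has infinite order.

\medskip\noindent
{\bf Lemma 2.1.} \emph{Let $U\subset B$ be open and connected, with action
variables $I_1,\dots,I_n$. Suppose that $H$ is real-analytic in these coordinates
and that the functions $\partial H/\partial I_j$ on $U$ are linearly independent
over $\bR$. Then $H$ is non-resonant over $U$.}

\medskip\noindent
{\bf Proof.} For $k\in\bZ^n\setminus\{0\}$ the analytic function
$\sum_jk_j\partial H/\partial I_j$ is not identically zero, so its zero set has
measure zero. Outside the union of these sets the frequencies are rationally
independent, and the orbits are dense by Kronecker's theorem. \emph{Q.E.D.}

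\medskip\noindent
{\bf Lemma 2.2.} \emph{Suppose that $H$ is non-resonant over $U$ and that
$\sigma:S^2\to U$ is a twisted sphere. Then no open set $W\subset\cM$ containing
$\pi^{-1}(\sigma(S^2))$ admits a homeomorphism
\be
(\theta,I):W\to\bT^n\times D,\qquad D\subset\bR^n,
\label{product}\ee
for which $I$ is constant along the orbits of $H$.}

\medskip\noindent
{\bf Proof.} Assume that (\ref{product}) exists. As $\pi$ is proper, there is an
open set $U'$ with $\sigma(S^2)\subset U'\subset U$ and $\pi^{-1}(U')\subset W$.
The map $I$ is constant on every torus over $U'$ that contains a dense orbit, and
hence by continuity on every torus over $U'$. It follows that $\theta$ maps each
of these tori injectively into $\bT^n$. The image is compact, and it is open by
invariance of domain, so it equals $\bT^n$. Thus
$(\pi,\theta):\pi^{-1}(U')\to U'\times\bT^n$ is a proper continuous bijection,
that is, a homeomorphism. This yields a section of $\pi$ over $U'$, which
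contradicts $\sigma^*c\neq0$. \emph{Q.E.D.}

\subsection{Systems with cyclic coordinates}

Suppose now that
\be
\cM=T^*\bT^d\times\Sigma=\{(x,p,\zeta)\}
\label{cyclic}\ee
with a symplectic manifold $\Sigma$, and that $p_1,\dots,p_d$ are among the
components of $F$. Then $F$ does not depend on $x$. For an open set $U\subset B$
we have $\pi^{-1}(U)=\bT^d\times V$ with $V$ open in $\bR^d\times\Sigma$, and a
function $J$ on $U$ can be viewed as a function $J(p,\zeta)$ on $V$. Along its
flow $p$ is constant, $\zeta$ follows the flow of $J(p,\cdot)$ on $\Sigma$, and
\be
\dot x_a=\frac{\partial J}{\partial p_a}(p,\zeta).
\label{xdot}\ee
We call the motion of $(p,\zeta)$ the \emph{reduced flow} of $J$.

\medskip\noindent
{\bf Proposition 2.1.} \emph{Let $J_1,\dots,J_k$ be smooth functions on $U$ whose
reduced flows are $2\pi$-periodic and define a free action of $\bT^k$ on $V$.
Assume that
\be
\int_0^{2\pi}\frac{\partial J_j}{\partial p_a}(p,\zeta(t))\,dt=0,\qquad a=1,\dots,d,
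\label{mean}\ee
along every orbit of the reduced flow of $J_j$, for each $j$. Then the $dJ_j$ are
sections of $\Lambda$. Moreover, let $Y\subset V$ be a $\bT^k$-invariant
submanifold and $\sigma:Y/\bT^k\to B$ the map induced by $\pi$. Then
\be
\sigma^*c=\sum_{j=1}^k e_j\otimes dJ_j ,
\label{formula}\ee
where $e_1,\dots,e_k$ are the Euler classes of the principal bundle $Y\to Y/\bT^k$.}

\medskip\noindent
{\bf Proof.} By (\ref{xdot}) and (\ref{mean}), the unreduced flow of $J_j$ is
$2\pi$-periodic, and its orbits project to contractible loops in $\bT^d$. This
proves the first claim. Functions on $B$ are in involution, so we obtain an
action of $\bT^k$ on $\bT^d\times V$ of the form
\be
t\cdot(x,v)=(x+\delta(t,v),\,t\cdot v).
\ee
The map $\delta(\cdot,v):\bT^k\to\bT^d$ is trivial on fundamental groups. It
therefore has a unique continuous lift $\tilde\delta(\cdot,v)$ to $\bR^d$ with
$\tilde\delta(0,v)=0$. This lift is smooth in $(t,v)$, and its uniqueness gives
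\be
\tilde\delta(t+t',v)=\tilde\delta(t,t'\cdot v)+\tilde\delta(t',v).
\label{deltaid}\ee
Let $\xi(v)$ be the mean value of $\tilde\delta(\cdot,v)$ over $\bT^k$. Averaging
(\ref{deltaid}) in $t$, we find $\xi(v)=\xi(t'\cdot v)+\tilde\delta(t',v)$.
This says that the cross section
\be
\iota:V\to\bT^d\times V,\qquad \iota(v):=(-\xi(v),v)
\ee
is $\bT^k$-equivariant.

Now choose local sections $y_\alpha$ of $Y$ over a good cover of $Y/\bT^k$, and
write $y_\beta=(2\pi t_{\alpha\beta})\cdot y_\alpha$ with continuous
$\bR^k$-valued functions $t_{\alpha\beta}$. The coboundary of the $j$-th component
$t^j_{\alpha\beta}$ represents $e_j$. The maps $\iota\circ y_\alpha$ are local
lifts of $\sigma$, and by equivariance they are related by
$\tau_{\alpha\beta}=\sum_jt^j_{\alpha\beta}\,dJ_j$. Substitution into
(\ref{cocycle}) gives (\ref{formula}). \emph{Q.E.D.}

\medskip
Notice that the $p_a$ and the $J_j$ need not form a complete set of actions. This
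will allow us to treat Kirchhoff's equations without integrating them.

\section{The Chern class of three mechanical systems}

All three phase spaces have the form (\ref{cyclic}). The signs $\pm$ below
reflect the choice of an orientation of $S^2$.

\medskip
For the gyrostat, $\Sigma$ is the sphere $S^2_\ell=\{\vert M\vert=\ell\}$. It
carries the symplectic form of a coadjoint orbit of $SO(3)$, with total area
$4\pi\ell$. The commuting integrals are $F=(p_1,p_2,p_3,H)$. On setting
\be
\mu:=ASp,
\ee
the Hamiltonian (\ref{gyro}) becomes
\be
H=q(p)+f_\mu(M),\qquad f_\mu(M):=\frac12M\cdot AM-M\cdot\mu ,
\label{gyro2}\ee
where $q$ is a positive definite quadratic form. Define
\be
s(p,M):=\frac1{2\pi}\,\mathrm{area}\,\{M'\in S^2_\ell\,\vert\,f_\mu(M')\le f_\mu(M)\},
\label{sdef}\ee
using the symplectic area. This is a function of $p$ and $H$.

\medskip\noindent
{\bf Theorem 3.1.} \emph{For all values of the parameters in (\ref{gyro}) there
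is $\rho\ge0$ such that $(p,s)$ are action variables on an open subset of $B$,
which they identify with
\be
U=\{(p,s)\,\vert\ \vert ASp\vert>\rho,\ 0<s<2\ell\}.
\label{Ugyro}\ee
Each sphere $\sigma$ in $U$ on which $\vert ASp\vert$ and $s$ are constant satisfies
\be
\sigma^*c=\pm2\,ds .
\ee
In particular, the Duistermaat-Chern class of the gyrostat has infinite order. If
$A$ is a scalar matrix, then one may take $\rho=0$, one has $B=U$, and the
monodromy is trivial.}

\medskip
For the body in a fluid, $\Sigma=T^*SO(3)=\{(R,M)\}$. The pair $(M,\gamma)$ in
(\ref{kirch}) is a Poisson map from $\cM$ to the dual $e(3)^*$ of the Euclidean
Lie algebra, whose Casimir functions are $\vert\gamma\vert^2$ and $M\cdot\gamma$.
By an \emph{integrable case} we mean a pair of smooth functions $H$, $H'$ in
involution on $e(3)^*$ such that
\be
f:=(\vert\gamma\vert^2,\,M\cdot\gamma,\,H,\,H'):e(3)^*\to\bR^4
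\ee
is proper and has rank four on a dense set. Properness is automatic if $H$ is a
positive definite quadratic form. Let $B_0$ be the manifold of those connected
components of the level sets of $f$ on which $df$ has rank four everywhere. It is
non-empty by Sard's theorem. On $\cM=T^*(\bT^3\times SO(3))$ we have the six
commuting integrals
\be
F=(p_1,\,p_2,\,p_3,\,M\cdot\gamma,\,H,\,H').
\label{Fkirch}\ee
For $p\neq0$, the component of the angular momentum along $p$ is
\be
h:=\frac{M\cdot\gamma}{\vert p\vert}.
\ee

\medskip\noindent
{\bf Theorem 3.2.} \emph{In every integrable case the base of the Liouville
fibration of (\ref{Fkirch}) is $B=S^2\times B_0$, the first factor being
parametrized by $p/\vert p\vert$. Each sphere $\sigma=S^2\times\{b_0\}$ satisfies
\be
\sigma^*c=\pm2\,dh\neq0 .
\ee
Hence the Duistermaat-Chern class has infinite order on every connected component
of $B$.}

\medskip\noindent
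{\bf Remark 3.1.} The lattice serves only to make the level sets compact. Our
system is the quotient of the motion in an unbounded fluid, with no interaction
between periodic images. The theorem also applies when $H$ is the Hamiltonian of
the Lagrange or the Kowalevski top. In that case the flow on $\cM$ describes
elastic rods, by Kirchhoff's kinetic analogy.

\medskip
For Wong's particle, fix $r\ge2$ and $\kappa>0$, and put $d=r^2-1$. The internal
phase space is
\be
\Sigma=\bC P^{r-1}=\{z\in\bC^r\,\vert\,z^\dagger z=\kappa\}/U(1).
\ee
Its symplectic form is normalized so that $z^\dagger Xz$ generates the flow
$z\mapsto e^{-\ri tX}z$ for any Hermitian matrix $X$. Let $T_1,\dots,T_d$ be
traceless Hermitian matrices with $\tr(T_aT_b)=\delta_{ab}$, and set
$P:=\sum_ap_aT_a$. The Hamiltonian of the particle in the gauge potential
$\sum_aT_a\,dx_a$ on $\bT^d$ is
\be
H=\frac12\sum_{a=1}^d(p_a+z^\dagger T_az)^2
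=\frac12\tr P^2+z^\dagger Pz+\frac{\kappa^2(r-1)}{2r}.
\label{wong}\ee
The functions
\be
F=(p_1,\dots,p_d,\ z^\dagger Pz,\dots,z^\dagger P^{r-1}z)
\label{Fwong}\ee
are in involution, because they do not depend on $x$ and the powers of $P$
commute. When $P$ has distinct eigenvalues $\lambda_1>\dots>\lambda_r$, let $L_j$
be its eigenlines, $\Pi_j$ the orthogonal projections onto them, and
$s_j:=z^\dagger\Pi_jz$.

\medskip\noindent
{\bf Theorem 3.3.} \emph{The base of the Liouville fibration of (\ref{Fwong}) is
\be
B=\{P\,\vert\,\lambda_1>\dots>\lambda_r\}\times
\{s\in\bR^r\,\vert\,s_j>0,\ s_1+\dots+s_r=\kappa\}.
\label{Bwong}\ee
It is connected and simply connected, and $p_1,\dots,p_d,s_1,\dots,s_{r-1}$ are
global action variables. The Duistermaat-Chern class is
\be
c=\sum_{j=1}^{r-1}\bigl(c_1(L_r)-c_1(L_j)\bigr)\otimes ds_j ,
\label{cwong}\ee
and its $r-1$ coefficients are linearly independent in $H^2(B;\bZ)$. There is a
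sphere $\sigma$ with $\sigma^*c=\pm(ds_1-ds_2)$, which is a primitive vector of
$\Lambda$ if $r\ge3$.}

\medskip
The last theorem shows that the obstruction belongs to the Hamiltonian itself.

\medskip\noindent
{\bf Theorem 3.4.} \emph{Let $H$ be any gyrostat Hamiltonian (\ref{gyro}), the
Hamiltonian (\ref{revol}) with $a'\neq a$ and $b'\neq b$ (taking $H'=M_3$), or the
Hamiltonian (\ref{wong}). Then $H$ is non-resonant over an open set containing a
twisted sphere $\sigma$. Consequently, whatever commuting integrals are used, $H$
has no action-angle coordinates on any open set that contains the compact family
of Liouville tori $\pi^{-1}(\sigma(S^2))$.}

\section{Proofs of Theorems 3.1 and 3.2}

In both proofs we exhibit a copy of the unit tangent bundle of $S^2$, whose Euler
number is $\pm2$, and apply Proposition 2.1. For the gyrostat this requires a
deformation. Let us introduce the functions
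\be
g_{\eps,u}(M):=-M\cdot u+\frac\eps2M\cdot AM,\qquad u\in S^2,\quad \eps\in\bR,
\ee
on $S^2_\ell$. For $\mu\neq0$ we have
\be
f_\mu=\vert\mu\vert\,g_{\eps,u}\qquad\hbox{with}\qquad
\eps=\frac1{\vert\mu\vert},\quad u=\frac\mu{\vert\mu\vert}.
\label{scale}\ee
Define $s_{\eps,u}$ by (\ref{sdef}) with $g_{\eps,u}$ in place of $f_\mu$.

\medskip\noindent
{\bf Lemma 4.1.} \emph{There is $\eps_0>0$ such that the following holds for
$\vert\eps\vert<\eps_0$ and all $u$. The function $g_{\eps,u}$ has exactly two
critical points. On their complement, $s_{\eps,u}$ generates a free
$2\pi$-periodic flow whose orbits are the level curves of $g_{\eps,u}$, and its
range is $(0,2\ell)$. There we have
\be
g_{\eps,u}=E(\eps,u,s_{\eps,u})
\label{Edef}\ee
with a real-analytic function $E$ satisfying $\partial E/\partial s>0$ and
$E(0,u,s)=s-\ell$.}

\medskip\noindent
{\bf Proof.} The function $g_{0,u}$ is a height function, with two non-degenerate
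critical points. This property is open in the $C^2$ topology, and $u$ varies in a
compact set, so it persists for $\vert\eps\vert<\eps_0$. Each remaining level set
is then a single analytic circle. The enclosed area is analytic in $\eps$, $u$
and the level, and it increases from $0$ to $4\pi\ell$. Its derivative with
respect to the level is the minimal period of the flow of $g_{\eps,u}$. Hence the
flow of $s_{\eps,u}$ has minimal period $2\pi$, and (\ref{Edef}) follows from the
analytic implicit function theorem. Finally, $s_{0,u}=\ell-M\cdot u$ by
Archimedes' formula for the area of a spherical cap. \emph{Q.E.D.}

\medskip\noindent
{\bf Proof of Theorem 3.1:} Put $\rho=1/\eps_0$. The differential of $F=(p,H)$
has rank four exactly when $M$ is not a critical point of $f_\mu$. By
(\ref{scale}) and Lemma 4.1, the Liouville tori with $\vert\mu\vert>\rho$ are the
products of $\bT^3$ with the regular level curves of $f_\mu$. They are
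parametrized by (\ref{Ugyro}).

Next we verify (\ref{mean}) for $J=s$. For fixed $s_0\in(0,2\ell)$, the region
$\{s(p,\cdot)\le s_0\}$ has area $2\pi s_0$ for every $p$. Near its boundary the
area element is $ds\,dt$, where $t$ is the time of the reduced flow of $s$.
Differentiating the area with respect to $p_a$, we obtain
\be
0=-\int_0^{2\pi}\frac{\partial s}{\partial p_a}\,dt .
\label{areader}\ee
Thus Proposition 2.1 applies. The flows of $p_1,p_2,p_3,s$ define an action of
$\bT^4$, which is free because the reduced circle action is free. Therefore these
functions are action variables.

The spheres in the statement are mutually homotopic in $U$, so we may take
$s=\ell$. Consider the principal circle bundles
\be
Y_\eps:=\{(u,M)\,\vert\,s_{\eps,u}(M)=\ell\}\to S^2,\qquad (u,M)\mapsto u,
\qquad 0\le\eps<\eps_0 .
\ee
They form a smooth family, and so they have the same Euler number. The bundle
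$Y_0$ consists of the pairs with $M\cdot u=0$, and the circle acts by rotating
$M$ about $u$. Its Euler number is therefore $\pm2$. For $\eps>0$, the invertible
substitution $p=(\eps AS)^{-1}u$ identifies $Y_\eps$ with the part of $V$ lying
over the sphere $\vert ASp\vert=1/\eps$, $s=\ell$. Now (\ref{formula}) gives
$\sigma^*c=\pm2\,ds$.

If $A$ is scalar, then $g_{\eps,u}$ differs from $g_{0,u}$ by a constant, and no
bound on $\eps$ is needed. Moreover, $f_0$ is constant, so there are no Liouville
tori with $p=0$. Hence $B=U$ with $\rho=0$. \emph{Q.E.D.}

\medskip\noindent
{\bf Lemma 4.2.} \emph{For the integrals (\ref{Fkirch}) one has $B=S^2\times B_0$.}

\medskip\noindent
{\bf Proof.} Let $L:=RM$, so that $M\cdot\gamma=L\cdot p$. At $p=0$ the
differential of this function is $L\cdot dp$, and hence $dF$ is not of full rank.
Likewise $df$ is not of full rank at $\gamma=0$. On the set where $p\neq0$,
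consider the map
\be
\Psi(x,p,R,M):=\Bigl(\frac p{\vert p\vert},\,(M,R^{-1}p)\Bigr)
\in S^2\times\{(M,\gamma)\,\vert\,\gamma\neq0\}.
\ee
Its fibre over $(u,(M,\gamma))$ is obtained by taking $x$ arbitrary,
$p=\vert\gamma\vert u$, and any $R$ with $R\gamma=p$. Thus $\Psi$ is a fibre
bundle with connected fibre $\bT^3\times S^1$. Replacing $p$ by
$(p/\vert p\vert,\vert p\vert^2)$ converts $F$ into
$(\mathrm{id}\times f)\circ\Psi$. It follows that the Liouville tori are precisely
the sets $\Psi^{-1}(\{u\}\times b_0)$ with $u\in S^2$ and $b_0\in B_0$.
\emph{Q.E.D.}

\medskip\noindent
{\bf Proof of Theorem 3.2:} We apply Proposition 2.1 with $U=B$ and $J=h$. We
have $h=L\cdot u$ with $u=p/\vert p\vert$, and $L$ is the moment map of the left
action of $SO(3)$ on $T^*SO(3)$. Hence the reduced flow of $h$ is
\be
(p,R,M)\mapsto(p,\,\mathrm{Rot}(u,t)R,\,M),
\label{hflow}\ee
where $\mathrm{Rot}(u,t)$ is the rotation about $u$ through the angle $t$. This
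is a free $2\pi$-periodic flow. Furthermore,
\be
\frac{\partial h}{\partial p}=\frac{L-(L\cdot u)u}{\vert p\vert}.
\ee
Under (\ref{hflow}) this vector rotates uniformly in the plane orthogonal to $u$,
so (\ref{mean}) holds.

Pick a point $(M_0,\gamma_0)$ on the level component $b_0\in B_0$ and put
\be
Y:=\{(R\gamma_0,\,R,\,M_0)\,\vert\,R\in SO(3)\}\subset V .
\ee
Let $u_0=\gamma_0/\vert\gamma_0\vert$. On $Y$ we have $u=Ru_0$ and
\be
\mathrm{Rot}(Ru_0,t)R=R\,\mathrm{Rot}(u_0,t).
\ee
Thus $Y\simeq SO(3)$ is invariant, and its quotient map is $R\mapsto Ru_0\in S^2$.
This is the unit tangent bundle of $S^2$. By Lemma 4.2, the induced map into $B$
is $u\mapsto(u,b_0)$, and (\ref{formula}) gives $\sigma^*c=\pm2\,dh$. Finally,
$dh$ vanishes nowhere on $B$, since $p$ and $M\cdot\gamma$ belong to a system of
local coordinates. \emph{Q.E.D.}

\section{Proofs of Theorems 3.3 and 3.4}

We start by locating the regular points of the integrals of Wong's particle.

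\medskip\noindent
{\bf Lemma 5.1.} \emph{The map (\ref{Fwong}) has full rank at $(x,p,[z])$ if and
only if $P$ has distinct eigenvalues and $\Pi_jz\neq0$ for every $j$.}

\medskip\noindent
{\bf Proof.} The $dp_a$ are independent and $F$ does not depend on $x$. Hence the
rank drops exactly when there is a non-constant real polynomial $\phi$ of degree
less than $r$ such that $[z]$ is a critical point of $z^\dagger\phi(P)z$ on
$\Sigma$. This means that $z$ is an eigenvector of $\phi(P)$. After subtracting
the eigenvalue from $\phi$, the condition says that the minimal polynomial of $z$
with respect to $P$, which is real, has degree less than $r$. That degree is the
number of eigenspaces of $P$ on which $z$ has a non-zero projection. \emph{Q.E.D.}

\medskip\noindent
{\bf Proof of Theorem 3.3:} For $P$ with distinct eigenvalues we have
\be
z^\dagger P^kz=\sum_{j=1}^r\lambda_j^k\,s_j,\qquad k=0,\dots,r-1 .
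\ee
The Vandermonde matrix is invertible, so fixing $F$ amounts to fixing $P$ and the
$s_j$. If all $s_j$ are positive, the level set is the product of $\bT^d$ with the
torus of the relative phases of the vectors $\Pi_jz$. Together with Lemma 5.1,
this proves (\ref{Bwong}). The first factor in (\ref{Bwong}) is the product of an
open Weyl chamber with the flag manifold of $\bC^r$. Hence $B$ is connected and
simply connected, and $H^2(B;\bZ)$ is generated by the $c_1(L_j)$ with the single
relation $\sum_jc_1(L_j)=0$.

The joint reduced flow of $s_1,\dots,s_{r-1}$ is
\be
z\mapsto\exp\Bigl(-\ri\sum_{j=1}^{r-1}t_j\Pi_j\Bigr)z .
\label{sflow}\ee
It is a free action of $\bT^{r-1}$ on $V$, with orbit space $B$. Differentiating
$\Pi_j^2=\Pi_j$ with respect to $p_a$ gives
\be
\Pi_j(\partial_a\Pi_j)\Pi_j=0=(1-\Pi_j)(\partial_a\Pi_j)(1-\Pi_j).
\ee
Along the reduced flow of $s_j$, the function
$\partial s_j/\partial p_a=z^\dagger(\partial_a\Pi_j)z$ is therefore a linear
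combination of $e^{\ri t}$ and $e^{-\ri t}$, and (\ref{mean}) holds. It follows
that the $p_a$ and $s_1,\dots,s_{r-1}$ generate a free torus action, so they are
action variables.

Apply Proposition 2.1 with $Y=V$, for which $\sigma$ is the identity of $B$. The
linear map $L_j\to L_r$ that sends $\Pi_jz/\sqrt{s_j}$ to $\Pi_rz/\sqrt{s_r}$
depends only on $[z]$, and (\ref{sflow}) multiplies it by $e^{\ri t_j}$. Thus the
$j$-th circle bundle of $V\to B$ is the unit circle bundle of
$\mathrm{Hom}(L_j,L_r)$, and $e_j=c_1(L_r)-c_1(L_j)$. This proves (\ref{cwong}).
The independence of the coefficients follows from the above description of
$H^2(B;\bZ)$.

Finally, fix the eigenvalues, the $s_j$ and the lines $L_3,\dots,L_r$, and let
$L_1$ run over all lines in the fixed plane $L_1\oplus L_2$. On the resulting
sphere $L_1$ has degree $-1$, $L_2$ has degree $1$, and the other $L_j$ are
trivial. Since $\sum_{j=1}^rds_j=0$, we can write (\ref{cwong}) as
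$c=-\sum_{j=1}^rc_1(L_j)\otimes ds_j$. This gives $\sigma^*c=\pm(ds_1-ds_2)$,
which is $\pm2\,ds_1$ for $r=2$ and is primitive for $r\ge3$. \emph{Q.E.D.}

\medskip\noindent
{\bf Remark 5.1.} Every point of $V$ can be brought by a unique element of
$PU(r)$ to the form in which $P$ is diagonal with decreasing entries and $z$ has
positive components. Up to trivial factors, the Liouville fibration is thus the
bundle of $PU(r)$ over its flag manifold. The same gauge fixing is familiar from
the Kazhdan-Kostant-Sternberg derivation of the Calogero system \cite{KKS}.

\medskip
For the body of revolution we need one more preparation. We write $m:=M_3$.

\medskip\noindent
{\bf Lemma 5.2.} \emph{For the Hamiltonian (\ref{revol}) there is an open set
$U\subset B$ with action variables $(p,h,m,G)$, which identify it with the product
of a punctured ball $0<\vert p\vert<\delta$ and an open ball in the region
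$0<m<h<G$. In these variables $H$ is real-analytic, also across $p=0$, and
\be
H=\frac a2G^2+\frac{a'-a}2m^2+\frac{\vert p\vert^2}2\bigl(b+(b'-b)w\bigr)
+O(\vert p\vert^4),
\label{expand}\ee
\be
w:=\frac{h^2m^2}{G^4}+\frac12\Bigl(1-\frac{h^2}{G^2}\Bigr)\Bigl(1-\frac{m^2}{G^2}\Bigr).
\label{wdef}\ee
The set $U$ is a union of spheres $S^2\times\{b_0\}$.}

\medskip\noindent
{\bf Proof.} Fix $p\neq0$ and use Euler angles $(\varphi,\vartheta,\psi)$ with
polar axis $u=p/\vert p\vert$. The momenta conjugate to $\varphi$ and $\psi$ are
$h$ and $m$, and $\gamma_3=\vert p\vert\cos\vartheta$. Put $y=\cos\vartheta$ and
$\eps=(b'-b)\vert p\vert^2/a$. Then
\be
H=\frac a2N+\frac{a'-a}2m^2+\frac b2\vert p\vert^2,
\label{HN}\ee
\be
N:=\vert M\vert^2+\eps y^2
=p_\vartheta^2+\frac{(h-m)^2}{2(1-y)}+\frac{(h+m)^2}{2(1+y)}+\eps y^2 .
\label{Ndef}\ee
Let $(h,m)$ vary in a compact subset of the region $0<m<h$. For small
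$\vert\eps\vert$ the potential in (\ref{Ndef}) is strictly convex in $y$ and tends
to infinity at $y=\pm1$. Above their minimum, the level sets of $N$ in the
$(\vartheta,p_\vartheta)$ plane are therefore regular closed curves. Let $2\pi I$
be the enclosed area.

The corresponding Liouville torus is the product of such a curve with the torus
of the angles $x$, $\varphi$, $\psi$. The canonical one-form restricts on it to
$p\cdot dx+h\,d\varphi+m\,d\psi+p_\vartheta\,d\vartheta$. By the period formula
for the actions \cite{Ar}, the functions $(p,h,m,I)$ are action variables, and so
are $(p,h,m,G)$ with $G:=I+h$. As in Lemma 4.1, $N$ is an analytic function of
$(\eps,h,m,G)$. It does not involve $u$, which gives the last claim of the lemma.

At $\eps=0$ the minimum of $N=\vert M\vert^2$ is $h^2$. The flow of
$\vert M\vert$ rotates the body about $L$ with unit angular speed, so that
\be
y(t)=\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos(t-t_0),\qquad
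\cos\alpha=\frac h{\vert M\vert},\quad\cos\beta=\frac m{\vert M\vert}.
\label{yt}\ee
The minimal period is $2\pi$. Hence $I=\vert M\vert-h$, that is, $N=G^2$ at
$\eps=0$. By differentiating the enclosed area as in (\ref{areader}), we see that
$\partial N/\partial\eps$ at fixed $(h,m,G)$ is the time average of $y^2$. At
$\eps=0$ this average is (\ref{wdef}), by (\ref{yt}). Thus
$N=G^2+\eps w+O(\eps^2)$, and (\ref{HN}) gives (\ref{expand}). \emph{Q.E.D.}

\medskip\noindent
{\bf Proof of Theorem 3.4:} For the three systems we use, respectively, the set
(\ref{Ugyro}), the set $U$ of Lemma 5.2, and the base (\ref{Bwong}). These sets
are connected, and they contain twisted spheres by Theorems 3.1, 3.2 and 3.3. On
each of them $H$ is analytic in the actions, as the formulae below show. By
Lemmas 2.1 and 2.2, it is enough to prove that the frequencies are linearly
independent functions.

For the gyrostat, Eqs.~(\ref{gyro2}), (\ref{scale}) and (\ref{Edef}) give
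\be
H=q(p)+\vert\mu\vert\,E\bigl(1/\vert\mu\vert,\,\mu/\vert\mu\vert,\,s\bigr).
\ee
As $\vert p\vert\to\infty$ at fixed $s$, we have
$\partial H/\partial p=\nabla q(p)+O(1)$ and
$\partial H/\partial s=\vert ASp\vert+O(1)$. A relation
$k\cdot\partial H/\partial p+l\,\partial H/\partial s=0$ with constant
coefficients therefore implies
\be
k\cdot\nabla q(p)+l\,\vert ASp\vert=0,\qquad\forall p\in\bR^3 .
\ee
The first term is odd in $p$ and the second is even, so both vanish. Since $q$ is
non-degenerate and $AS$ is invertible, we get $k=0$ and $l=0$.

For the body of revolution, suppose that
\be
k\cdot\frac{\partial H}{\partial p}+l_1\frac{\partial H}{\partial G}
+l_2\frac{\partial H}{\partial m}+l_3\frac{\partial H}{\partial h}=0,
\ee
and expand in $p$ by means of (\ref{expand}). The term of order zero is
$l_1aG+l_2(a'-a)m$, which forces $l_1=l_2=0$. The term of order one is
$(b+(b'-b)w)\,k\cdot p$. The first factor is positive because $0\le w\le1$, and so
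$k=0$. The term of order two is then
\be
l_3\,\frac{(b'-b)\vert p\vert^2}2\,\frac{\partial w}{\partial h},\qquad
\frac{\partial w}{\partial h}=\frac{h(3m^2-G^2)}{G^4},
\ee
which forces $l_3=0$.

For Wong's particle, $H=\frac12\tr P^2+\sum_{j=1}^r\lambda_js_j$ up to a constant,
where $s_r=\kappa-s_1-\dots-s_{r-1}$. A linear relation among the frequencies has
the form
\be
\tr(XP)+\sum_{j=1}^rs_j\,\tr(X\Pi_j)+\sum_{j=1}^{r-1}l_j(\lambda_j-\lambda_r)=0
\ee
with a constant traceless Hermitian matrix $X$. The middle sum is unchanged by
positive rescalings of $P$, while the other terms are homogeneous of degree one.
Hence $\tr(XP)=-\sum_jl_j(\lambda_j-\lambda_r)$. The right hand side is invariant
under conjugation of $P$, which implies $X=0$. The differences
$\lambda_j-\lambda_r$ are independent, so all $l_j$ vanish. \emph{Q.E.D.}

\section{Discussion}

We have shown that Duistermaat's second obstruction occurs in two systems of
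nineteenth century mechanics, for all admissible values of their parameters. One
of them is an analytic geodesic flow on a closed manifold. Wong's particle shows
in addition that the class can have arbitrarily many independent components, and
that it can take a primitive value on a sphere.

The gyrostat and the $SU(2)$ particle have four degrees of freedom. By
Proposition A.1 below, no example with real-valued integrals exists with fewer
than three. We do not know a natural example with exactly three degrees of
freedom. All our systems have cyclic coordinates, and it would also be
interesting to find one that has no continuous symmetry of its configuration space.

For the general gyrostat and for Kirchhoff's equations we have evaluated $c$ on
explicit spheres, which is all that is needed to prove that it has infinite
order. A description of the whole group $H^2(B;\Lambda)$ in these cases would
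require the bifurcation diagrams of the reduced systems, for which see \cite{BF}.

\appendix

\section{Two vanishing criteria}

The following elementary facts cover many of the systems whose Liouville
fibrations have been studied in detail. We keep the assumptions of subsection 2.1.

\medskip\noindent
{\bf Proposition A.1.} \emph{If $n\le2$, then $c=0$. For arbitrary $n$, if an
anti-symplectic diffeomorphism $\Theta$ of $\cM^\reg$ maps every Liouville torus
to itself, then $2c=0$.}

\medskip\noindent
{\bf Proof.} The map $F$ induces a local diffeomorphism $B\to\bR^n$, so no
component of $B$ is compact. For $n\le2$ each component then has the homotopy
type of a graph, and its second cohomology vanishes for all local coefficients.

For the second claim, note that $\Theta$ reverses the flow of every function on
$B$. Thus $\Theta(\tau\cdot m)=(-\tau)\cdot\Theta(m)$ for $m\in\cM^\reg$ and
$\tau\in T^*_{\pi(m)}B$. The local sections $m_\alpha$ and $\Theta\circ m_\alpha$
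therefore give opposite cocycles (\ref{cocycle}). Both represent $c$, and hence
$c=-c$. \emph{Q.E.D.}

\medskip
The second criterion applies whenever time reversal preserves each Liouville
torus. In the geodesic flow of Theorem 3.2, time reversal sends $p$ to $-p$ and
so preserves none of them.

\end{document}
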